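\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Tug-of-war with Kolmogorov: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fjellstr\"om, Nystr\"om and Vestberg proved that the values of a tug-of-war game of Kolmogorov type converge to the unique bounded viscosity solution of the Dirichlet problem for
$$((p-2)\Delta_{\infty,X}^N+\Delta_X)u+(m+p)(X\cdot\nabla_Yu-\partial_tu)=0,\qquad 2\le p\le\infty.$$
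We give a short, self-contained proof, valid for all bounded uniformly continuous data. It needs no exit time estimates and no equicontinuity of the values, and it does not use the Crandall--Ishii theorem on sums, Jensen's lemma or Alexandrov's theorem. Comparison is proved by testing the subsolution and the supersolution with a common polynomial. The asymptotic mean value characterization of solutions follows along the way.

\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} 35D40, 35B51, 35K65, 35K70, 35K92, 91A15.

\medskip
\noindent\emph{Keywords and phrases: Kolmogorov equation, normalized $p$-Laplacian, tug-of-war, viscosity solutions, comparison principle, half-relaxed limits.}
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Peres, Schramm, Sheffield and Wilson \cite{PSSW} and of Peres and Sheffield \cite{PS}, tug-of-war games have been a standard way to approximate solutions of equations built on the normalized $p$-Laplacian. Manfredi, Parviainen and Rossi \cite{MPR} developed the parabolic theory. Fjellstr\"om, Nystr\"om and Vestberg \cite{FNV} then introduced a kinetic game, in which the players steer a velocity $X\in\R^m$ and the velocity transports a position $Y\in\R^m$. The corresponding operators are
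\begin{align*}
\K_pu&:=((p-2)\Delta_{\infty,X}^N+\Delta_X)u+(m+p)(X\cdot\nabla_Yu-\partial_tu),\qquad 1<p<\infty,\\
\K_\infty u&:=\Delta_{\infty,X}^Nu+X\cdot\nabla_Yu-\partial_tu,
\end{align*}
where $\Delta_{\infty,X}^Nu=|\nabla_Xu|^{-2}\langle\nabla_X^2u\,\nabla_Xu,\nabla_Xu\rangle$.

The main result of \cite{FNV}, Theorem 5.1 there, concerns $2\le p\le\infty$ and cylinders $U\times\R^m\times(0,T)$ over a bounded $C^2$ domain $U$. The payoff is bounded, and Lipschitz for the Kolmogorov quasi-distance. The theorem says that, as the step size tends to zero, the values of the game converge locally uniformly, up to the boundary, to the unique bounded viscosity solution of the Dirichlet problem for $\K_p$. The proof estimates the values near the boundary by martingales and exit times, carries these estimates inside by the translations of the Kolmogorov group, and extracts a limit by compactness. It also contains two arguments based on the theorem on sums \cite[Theorem 3.2]{CIL}, one to reduce the class of test functions and one for uniqueness.

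In this paper we reprove the theorem, as Theorem \ref{main} below, using no analysis beyond calculus and the theorems of Arzel\`a--Ascoli and Weierstrass. The payoff need only be bounded and uniformly continuous, and $U$ need only have an exterior ball at each boundary point.

The estimates on the values are removed by a known method, that of half-relaxed limits \cite{BP,BS}. Del Teso, Manfredi and Parviainen \cite{dTMP} applied it to elliptic tug-of-war, treating the boundary by an argument of Barles and Burdeau \cite{BB}; see \cite{dTRR} for a recent general framework. Lemmas \ref{limit} and \ref{boundary} adapt these ideas. The method takes a comparison principle for the limit equation as its input. That is where the theorem on sums normally enters, and with it Jensen's lemma and Alexandrov's theorem.

Our contribution is a direct proof of this input, based on the fact that $\K_p$ is linear once the direction of $\nabla_Xu$ is frozen. After doubling the variables, the subsolution and the supersolution have the same slope at the maximum point. We subtract this slope and magnify. A Lipschitz function then fits between the two, and on the unit sphere it is close to a polynomial on which the frozen second order operator is constant. Testing both functions with this polynomial, the unknown constant cancels. The resulting maximum principle is local, so it also gives the reduction of the class of test functions, and the variables are doubled only once.

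The ingredients of this argument are classical. Inserting a function by quadratic sup-convolution goes back to Lasry and Lions \cite{LL} and Ilmanen \cite{I}. Solving a polynomial Dirichlet problem by linear algebra is Fischer's argument, see \cite{AGV}. The quartic penalty and the reduced class of test functions come from mean curvature flow, see \cite{BG}, and are used in \cite{FNV}. We have not seen these tools combined to replace the theorem on sums. For the elliptic infinity Laplacian, Armstrong and Smart \cite{AS} gave an elementary comparison proof of a different kind, based on cones.

Section \ref{sec2} contains the definitions and the maximum principle. Section \ref{sec3} contains one Taylor expansion, which also yields the mean value theorems of \cite{FNV}. In Section \ref{sec4} we show that the game has a value, and in Section \ref{sec5} we pass to the limit. Section \ref{sec6} lists two open questions.

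\section{Preliminaries}\label{sec2}

Points of $\R^n$, $n:=2m+1$, are written $z=(X,Y,t)$, and vectors $\xi=(\xi_X,\xi_Y,\xi_t)$. We let $B$ be the open unit ball of $\R^n$, and $D\subset\R^n$ an open set. Semicontinuous functions are real valued. In Sections \ref{sec2} and \ref{sec3} we allow $1<p\le\infty$. Put
$$\alpha:=\frac{p-2}{m+p},\qquad\beta:=\frac{m+2}{m+p},\qquad\Psi(z):=\sum_{i=1}^nz_i^4,$$
with $\alpha=1$ and $\beta=0$ if $p=\infty$. For a unit vector $e\in\R^m$ define
\begin{align*}
\cL_e\phi&:=\alpha\langle\nabla_X^2\phi\,e,e\rangle+\frac{\beta}{m+2}\Delta_X\phi+X\cdot\nabla_Y\phi-\partial_t\phi\\
&\phantom{:}=\tr(A_e\nabla^2\phi)+X\cdot\nabla_Y\phi-\partial_t\phi.
\end{align*}
The symmetric $n\times n$ matrix $A_e$ defined by this identity is nonnegative and nonzero, since $p>1$. For $e=\nabla_X\phi/|\nabla_X\phi|$, the quantity $\cL_e\phi$ equals $\K_p\phi$ up to a positive constant factor.

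\subsection{Viscosity solutions}
In this notation, Definitions 2 and 3 of \cite{FNV} read as follows.

\begin{definition}\label{visc}
An upper semicontinuous $u$ is a \emph{viscosity subsolution} of $\K_pu=0$ in $D$ if the following holds whenever $\phi\in C^2(D)$, $\phi(z)=u(z)$ and $\phi>u$ in $D\setminus\{z\}$. If $\nabla_X\phi(z)\ne0$, then $\cL_e\phi(z)\ge0$ for $e=\nabla_X\phi(z)/|\nabla_X\phi(z)|$. If $\nabla_X\phi(z)=0$, then $\cL_e\phi(z)\ge0$ for some unit vector $e$. A function $u$ is a \emph{viscosity supersolution} if $-u$ is a viscosity subsolution, and a \emph{viscosity solution} if it is both.
\end{definition}

It is equivalent to test with all $\phi$ that are $C^2$ near $z$ and such that $u-\phi$ has a local maximum at $z$. Indeed, add $|\cdot-z|^4$ and a constant to such a $\phi$, and use a cutoff to glue the result to a smooth function larger than $u$.

We call $\phi$ \emph{admissible} at $z$ if it is $C^2$ near $z$ and either $\nabla_X\phi(z)\ne0$ or $\nabla_X^2\phi(z)=0$. We then put $\cL\phi(z):=\cL_e\phi(z)$, where $e$ is the direction of $\nabla_X\phi(z)$ in the first case, and the choice of $e$ is immaterial in the second.

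\begin{definition}
Let $c\in\R$. An upper semicontinuous $u$ is a \emph{$c$-subsolution} in $D$ if $\cL\phi(z)\ge c$ whenever $\phi$ is admissible at $z\in D$ and $u-\phi$ has a local maximum at $z$. A lower semicontinuous $v$ is a \emph{$c$-supersolution} in $D$ if $\cL\phi(z)\le c$ whenever $\phi$ is admissible at $z\in D$ and $v-\phi$ has a local minimum at $z$.
\end{definition}

\subsection{A maximum principle}

\begin{lemma}\label{poly}
Let $L:=\tr(A\nabla^2)$, where $A\ge0$ is a nonzero symmetric matrix. For every polynomial $Q$ on $\R^n$ there is a polynomial $P$ such that $P=Q$ on $\partial B$, $P(0)=0$, and $LP$ is constant.
\end{lemma}

\begin{proof}
The linear map $S\mapsto L((1-|h|^2)S)$ sends the polynomials in $h$ of degree at most $\deg Q$ into themselves. It is injective. Indeed, suppose that $H=(1-|h|^2)S$ satisfies $LH=0$, and let $\delta>0$. Then $L(\pm H+\delta|h|^2)>0$, so $\pm H+\delta|h|^2$ has no local maximum and is at most $\delta$ in $B$. Hence $H=0$. The map is therefore onto, and $L((1-|h|^2)S)=LQ$ for some $S$. Take $P:=Q-(1-|h|^2)(S+Q(0)-S(0))$.
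\end{proof}

The next lemma takes the place of the theorem on sums.

\begin{lemma}\label{key}
Let $u$ be a $c_1$-subsolution and $v$ a $c_2$-supersolution in $D$, and let $j>0$. Suppose that $u(z)-v(z')-j\Psi(z-z')$ has a local maximum at $(z_0,z_0')\in D\times D$, and put $\xi:=j\nabla\Psi(z_0-z_0')$. Then
$$c_1-c_2\le(X_0-X_0')\cdot\xi_Y.$$
\end{lemma}

\begin{proof}
If $X_0=X_0'$, test $u$ at $z_0$ with $j\Psi(\cdot-z_0')$, and $v$ at $z_0'$ with $-j\Psi(z_0-\cdot)$. Both test functions have gradient $\xi$ and zero Hessian in $X$ at these points. Hence $c_1\le X_0\cdot\xi_Y-\xi_t\le c_2$, as required.

Assume now that $X_0\ne X_0'$. Then $\xi_X\neq0$, and we let $e:=\xi_X/|\xi_X|$. For small $r>0$ and $h\in\ol B$, put
$$u_r(h):=\frac{u(z_0+rh)-u(z_0)-r\xi\cdot h}{r^2},\qquad v_r(h):=\frac{v(z_0'+rh)-v(z_0')-r\xi\cdot h}{r^2}.$$
By maximality and Taylor's formula for $\Psi$, there is a $C$ independent of $r$ such that $u_r(h)-v_r(k)\le C|h-k|^2$ for all $h,k\in\ol B$. Therefore the functions
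$$g_r(k):=\sup_{h\in\ol B}\bigl(u_r(h)-C|h-k|^2\bigr)$$
satisfy $u_r\le g_r\le v_r$ on $\ol B$. They vanish at $0$, as $u_r$ and $v_r$ do, and they are $4C$-Lipschitz. So they converge uniformly along a sequence $r\to0$, to which we restrict from now on.

Fix $\delta>0$. By the Weierstrass theorem and Lemma \ref{poly}, there are a polynomial $P$ and a constant $\kappa$, both independent of $r$, such that for all small $r$
$$P(0)=0,\qquad\tr(A_e\nabla^2P)\equiv\kappa,\qquad|P-g_r|<\delta\ \text{ on }\partial B.$$
Let $P_\pm:=P\pm\delta|h|^2$. The function $u_r-P_+$ vanishes at $0$ and is negative on $\partial B$, so it attains its maximum over $\ol B$ at some $h_r\in B$. This means that $u-\phi_r$ has a local maximum at $z_0+rh_r$, where
$$\phi_r(z):=\xi\cdot(z-z_0)+r^2P_+\bigl((z-z_0)/r\bigr).$$
At that point $\nabla\phi_r=\xi+O(r)$ and $\nabla^2\phi_r=\nabla^2P_+(h_r)=O(1)$. Thus $\phi_r$ is admissible there for small $r$, the direction of $\nabla_X\phi_r$ is $e+O(r)$, and
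$$c_1\le\kappa+2\delta\tr A_e+X_0\cdot\xi_Y-\xi_t+O(r).$$
Likewise $v_r-P_-$ vanishes at $0$ and is positive on $\partial B$. It has a minimum in $B$, which gives
$$c_2\ge\kappa-2\delta\tr A_e+X_0'\cdot\xi_Y-\xi_t+O(r).$$
Subtract, let $r\to0$, and then let $\delta\to0$.
\end{proof}

\begin{lemma}\label{mp}
Let $u$ be a $c_1$-subsolution and $v$ a $c_2$-supersolution in $D$, with $c_1>c_2$. If $K\subset D$ is compact and nonempty, then the maximum of $u-v$ over $K$ is attained at a point of $\partial K$.
\end{lemma}

\begin{proof}
Let $(z_j,z_j')$ maximize $u(z)-v(z')-j\Psi(z-z')$ over $K\times K$. Then
$$\max_K(u-v)+j\Psi(z_j-z_j')\le u(z_j)-v(z_j'),$$
and the right side is bounded above. Along a subsequence, $z_j$ and $z_j'$ therefore tend to a common limit $\hat z$. By semicontinuity, the same inequality shows that $\hat z$ maximizes $u-v$ over $K$ and that $j\Psi(z_j-z_j')\to0$. If $\hat z\notin\partial K$, then Lemma \ref{key} and the inequality $ab^3\le a^4+b^4$ give, for large $j$,
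$$0<c_1-c_2\le4j\sum_{i=1}^m(X_j-X_j')_i\,(Y_j-Y_j')_i^3\le4j\Psi(z_j-z_j')\to0,$$
a contradiction.
\end{proof}

\begin{corollary}\label{equiv}
The viscosity subsolutions in $D$ are exactly the $0$-subsolutions, and the viscosity supersolutions are exactly the $0$-supersolutions.
\end{corollary}

\begin{proof}
By symmetry we consider subsolutions. A viscosity subsolution is a $0$-subsolution by the comment after Definition \ref{visc}. Conversely, suppose that a $0$-subsolution $u$ violates Definition \ref{visc} for some $\phi$ and $z$. Then $\nabla_X\phi(z)=0$ and $\cL_e\phi(z)<0$ for every unit vector $e$. By compactness there is $c<0$ such that $\cL_e\phi\le c$ near $z$ for every unit vector $e$. Since $A_e\ge0$, the function $\phi$ is a $c$-supersolution near $z$. But $u-\phi$ has a strict maximum at $z$, which contradicts Lemma \ref{mp} for a small closed ball centered at $z$.
\end{proof}

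\section{Asymptotic mean-value properties}\label{sec3}

Fix $\eps>0$. For $z=(X,Y,t)$ and $\tilde X$ in the open ball $B_\eps(X)\subset\R^m$, put
$$z[\tilde X]:=(\tilde X,\ Y+\eps^2\tilde X/2,\ t-\eps^2/2),$$
and define
$$\T_\eps\phi(z):=\frac\alpha2\Bigl(\sup_{\tilde X\in B_\eps(X)}\phi(z[\tilde X])+\inf_{\tilde X\in B_\eps(X)}\phi(z[\tilde X])\Bigr)+\frac\beta{|B_\eps(X)|}\int_{B_\eps(X)}\phi(z[\tilde X])\,d\tilde X.$$

\begin{lemma}\label{taylor}
If $\phi$ is admissible at $z_0$, then
$$\T_\eps\phi(z)=\phi(z)+\frac{\eps^2}2\cL\phi(z_0)+o(\eps^2)\qquad\text{as }(\eps,z)\to(0,z_0).$$
\end{lemma}

\begin{proof}
Let $q:=\nabla_X\phi(z)$, $M:=\nabla_X^2\phi(z_0)$ and $b:=(X_0\cdot\nabla_Y-\partial_t)\phi(z_0)$. For $\eta\in\R^m$ with $|\eta|\le1$, let $G(\eta):=q\cdot\eta+\frac\eps2\langle M\eta,\eta\rangle$. Taylor's formula gives, uniformly for $|\eta|\le1$ and $0\le s\le\eps^2$,
\begin{equation}\label{exp}
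\phi\bigl(X+\eps\eta,\ Y+sX+O(\eps^3),\ t-s\bigr)=\phi(z)+sb+\eps G(\eta)+o(\eps^2).
\end{equation}
The mean of $G$ over the unit ball is $\eps\tr M/(2(m+2))$. If $M=0$, then $\max G+\min G=0$. Otherwise $\nabla_X\phi(z_0)$ is nonzero, with direction $e$, say. Since $G(\eta)\to\nabla_X\phi(z_0)\cdot\eta$ uniformly, the maximum points $\eta_*$ of $G$ tend to $e$, and so does $q/|q|$. From $G(q/|q|)\le\max G\le|q|+\frac\eps2\langle M\eta_*,\eta_*\rangle$ we get
$$\max G=|q|+\frac\eps2\langle Me,e\rangle+o(\eps),\quad\text{and similarly}\quad\min G=-|q|+\frac\eps2\langle Me,e\rangle+o(\eps).$$
Now insert \eqref{exp}, with $s=\eps^2/2$, in the definition of $\T_\eps\phi(z)$.
\end{proof}

\begin{remark}
By Lemma \ref{taylor} and Corollary \ref{equiv}, a function $u\in C(D)$ is a viscosity solution if and only if $\phi(z)\le\T_\eps\phi(z)+o(\eps^2)$ for every admissible $\phi$ touching $u$ from above at $z$, and the reverse inequality holds for contact from below. This is \cite[Theorem 3.4]{FNV}. Theorems 3.1--3.3 there use other means, which sample $\phi$ at points of the form \eqref{exp} with $s$ equal to $\eps^2/2$ or averaged over $(0,\eps^2)$. The same computation proves them.
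\end{remark}

\section{Tug-of-war games with noise}\label{sec4}

From now on $2\le p\le\infty$, so that $\alpha,\beta\ge0$ and $\alpha+\beta=1$. Let $U\subset\R^m$ be bounded and open, let $\Omega:=U\times\R^m\times(0,\infty)$, and let $F:\R^n\to\R$ be bounded and uniformly continuous.

We recall the game of \cite{FNV}. From a state $z_k\in\Omega$, a point $\tilde X\in B_\eps(X_k)$ is chosen by Player I with probability $\alpha/2$, by Player II with probability $\alpha/2$, and uniformly at random with probability $\beta$. The next state is $z_{k+1}:=z_k[\tilde X]$. The game stops at the first $\tau$ with $z_\tau\notin\Omega$, and Player II then pays $F(z_\tau)$ to Player I. Note that $\tau\le N:=\lceil2t_0/\eps^2\rceil$ if $z_0\in\Omega$. Strategies are Borel functions of the history. The game has a \emph{value} if $\sup_{S_{\rm I}}\inf_{S_{\rm II}}\mathbb E[F(z_\tau)]=\inf_{S_{\rm II}}\sup_{S_{\rm I}}\mathbb E[F(z_\tau)]$.

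The next lemma is backward induction. The use of open balls to obtain measurability is due to Luiro, Parviainen and Saksman \cite{LPS}; compare \cite[Section 4]{FNV}.

\begin{lemma}\label{value}
For every starting point $z_0$ the game has a value $u_\eps(z_0)$. Moreover $|u_\eps|\le\sup|F|$, the time slices $u_\eps(\cdot,\cdot,t)$ are Borel, and
\begin{equation}\label{dpp}
u_\eps=\T_\eps u_\eps\ \text{ in }\Omega,\qquad u_\eps=F\ \text{ in }\R^n\setminus\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be a modulus of continuity of $F$. Let $\mathcal C$ be the class of Borel functions $f$ on $\R^{2m}$ with $|f|\le\sup|F|$ and $|f(X,Y)-f(X,Y')|\le\omega(|Y-Y'|)$. We define $u_\eps$ by \eqref{dpp}, recursively in $t$, and check that its time slices lie in $\mathcal C$. This is clear for $t\le0$. If it holds at time $t-\eps^2/2$, then
$$f(Z,Y):=u_\eps(Z,\ Y+\eps^2Z/2,\ t-\eps^2/2)$$
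lies in $\mathcal C$. With locally uniform convergence on $C(\R^m)$, the space $\R^m\times C(\R^m)$ is separable and metrizable. So the set of pairs $(Z,f(Z,\cdot))$ contains a dense sequence $(Z_i,f(Z_i,\cdot))$. As $B_\eps(X)$ is open,
$$\sup_{B_\eps(X)}f(\cdot,Y)=\sup\{f(Z_i,Y):Z_i\in B_\eps(X)\},$$
and likewise for the infimum. Both are therefore Borel in $(X,Y)$, and so is the mean, by Fubini's theorem. All three inherit the bound and the modulus in $Y$. Hence the slice at time $t$ lies in $\mathcal C$.

Given $\delta>0$, let Player I choose at $z_k$ the first $Z_i\in B_\eps(X_k)$ for which $f(Z_i,Y_k)$ is within $\delta$ of the above supremum, where $f$ and $(Z_i)$ are those of time $t_k$. This is a Borel strategy. Whatever Player II does, \eqref{dpp} shows that on $\{k<\tau\}$ the conditional expectation of $u_\eps(z_{k+1})$, given the history, is at least $u_\eps(z_k)-\delta$. Summing over $k<N$ gives $\mathbb E[F(z_\tau)]\ge u_\eps(z_0)-N\delta$. In the same way Player II can ensure $\mathbb E[F(z_\tau)]\le u_\eps(z_0)+N\delta$. As $\delta$ is arbitrary, $u_\eps(z_0)$ is the value.
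\end{proof}

\section{The Dirichlet problem: existence, uniqueness and convergence}\label{sec5}

We now also assume that every point of $\partial U$ lies on the boundary of an open ball disjoint from $U$. For $0<T<\infty$, let
$$\Omega_T:=U\times\R^m\times(0,T),\qquad\Gamma_T:=\partial\Omega\cap\{t<T\}.$$
A viscosity solution of the Dirichlet problem
\begin{equation}\label{dir}
\K_pu=0\ \text{ in }\Omega_T,\qquad u=F\ \text{ on }\Gamma_T
\end{equation}
is a continuous function on $\Omega_T\cup\Gamma_T=\ol U\times\R^m\times[0,T)$ which is a viscosity solution in $\Omega_T$ and equals $F$ on $\Gamma_T$. For $z\in\R^n$ put
$$\ol u(z):=\limsup_{(\eps,z')\to(0,z)}u_\eps(z'),\qquad\ul u(z):=\liminf_{(\eps,z')\to(0,z)}u_\eps(z').$$
These functions are bounded, $\ol u$ and $-\ul u$ are upper semicontinuous, $\ul u\le\ol u$, and $\ol u=F$ outside $\ol\Omega$.

\begin{lemma}\label{limit}
Let $\phi$ be admissible at $z_0$, and let $\ol u-\phi$ have a local maximum at $z_0$. If $z_0\in\Omega$, or if $\ol u(z_0)>F(z_0)$, then $\cL\phi(z_0)\ge0$.
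\end{lemma}

\begin{proof}
Adding $|z-z_0|^4$ to $\phi$, we may assume that $z_0$ is the only maximum point of $\ol u-\phi$ in a closed ball $K$ centered at $z_0$. Choose $\eps_j\to0$ and $z_j'\to z_0$ with $u_{\eps_j}(z_j')\to\ol u(z_0)$. Then choose $z_j\in K$ such that
\begin{equation}\label{almost}
u_{\eps_j}-\phi\le(u_{\eps_j}-\phi)(z_j)+\eps_j^3\qquad\text{on }K.
\end{equation}
Evaluating at $z_j'$ gives $\liminf(u_{\eps_j}-\phi)(z_j)\ge(\ol u-\phi)(z_0)$. By the definition of $\ol u$ and the uniqueness of the maximum point, $z_j\to z_0$ and $u_{\eps_j}(z_j)\to\ol u(z_0)$. Since $u_{\eps_j}=F$ outside $\Omega$, either hypothesis forces $z_j\in\Omega$ for large $j$. The operator $\T_{\eps_j}$ is monotone and commutes with adding constants, so \eqref{dpp} and \eqref{almost} give $\phi(z_j)\le\T_{\eps_j}\phi(z_j)+\eps_j^3$. Now apply Lemma \ref{taylor}.
\end{proof}

\begin{lemma}\label{boundary}
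We have $\ol u\le F$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Fix $\hat z\in\partial\Omega$. If $\hat t=0$, let $g:=t$, so that $\cL g=-1$. Otherwise $\hat X$ lies on the boundary of a ball $B_\rho(Z)$ disjoint from $U$, and we let $g:=\rho^{-m}-|X-Z|^{-m}$. Then $\nabla_Xg(\hat z)\ne0$ and
$$\cL g(\hat z)=-m\rho^{-m-2}\Bigl((m+1)\alpha+\frac{2\beta}{m+2}\Bigr)<0.$$
In both cases $g(\hat z)=0$ and $g\ge0$ on $\ol\Omega$. Put $w:=g+\Psi(\cdot-\hat z)$. This function is admissible at every point near $\hat z$; in the first case this is because $\nabla_Xw=0$ only where $X=\hat X$, and there $\nabla_X^2w=0$. Also $\cL w<0$ near $\hat z$, since the first and second derivatives of $\Psi$ vanish at $0$.

Suppose that $\ol u(\hat z)>F(\hat z)$. As $\ol u$ is bounded and $w\ge\Psi(\cdot-\hat z)$ on $\ol\Omega$, the function $\ol u-jw$ attains its maximum over $\ol\Omega$ at some $z_j$. From $\ol u(z_j)\ge\ol u(\hat z)+jw(z_j)$ we see that $z_j\to\hat z$ as $j\to\infty$, and that $\ol u(z_j)>F(z_j)$ for large $j$. Outside $\ol\Omega$ we have $\ol u-jw=F-jw$, and $F-jw$ is continuous at $z_j$. So $z_j$ is a local maximum point of $\ol u-jw$ in $\R^n$. Lemma \ref{limit} gives $j\cL w(z_j)\ge0$, a contradiction.
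\end{proof}

\begin{lemma}\label{comp}
Let $u$ and $-v$ be bounded and upper semicontinuous on $\Omega_T\cup\Gamma_T$. Suppose that $u$ is a $0$-subsolution and $v$ a $0$-supersolution in $\Omega_T$, and that $u\le v$ on $\Gamma_T$. Then $u\le v$ in $\Omega_T$.
\end{lemma}

\begin{proof}
Let $R:=\sup_{X\in U}|X|$ and
$$w:=\sqrt{1+|Y|^2}+(R+1)t+\frac1{T-t}.$$
This function does not depend on $X$, and $X\cdot\nabla_Yw-\partial_tw\le-1$ in $\Omega_T$. Hence $u-\theta w$ is a $\theta$-subsolution for every $\theta>0$. Since $w$ is positive, and tends to infinity as $|Y|\to\infty$ or $t\to T$, the set $\{u-\theta w-v\ge0\}$ is a compact subset of $\Omega_T$. Lemma \ref{mp}, applied to a compact neighborhood of this set, shows that it is empty. Let $\theta\to0$.
\end{proof}

\begin{theorem}\label{main}
Let $2\le p\le\infty$ and $0<T<\infty$. Let $U\subset\R^m$ be a bounded open set with an exterior ball at each boundary point, and let $F:\R^n\to\R$ be bounded and uniformly continuous. Then, as $\eps\to0$, the values $u_\eps$ of the game converge uniformly on compact subsets of $\ol U\times\R^m\times[0,T]$ to a continuous function $u$, which is the unique bounded viscosity solution of \eqref{dir}.
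\end{theorem}

\begin{proof}
By Lemmas \ref{limit} and \ref{boundary}, $\ol u$ is a $0$-subsolution in $\Omega$ and $\ol u\le F$ on $\partial\Omega$. Replacing $F$ by $-F$ replaces $u_\eps$ by $-u_\eps$. So $\ul u$ is a $0$-supersolution in $\Omega$ and $\ul u\ge F$ on $\partial\Omega$. Lemma \ref{comp}, applied with arbitrarily large final times, gives $\ol u\le\ul u$ on $\ol\Omega$.

Thus $u:=\ol u=\ul u$ is bounded and continuous on $\ol\Omega$, and equals $F$ on $\partial\Omega$. Moreover $u_{\eps_j}(z_j)\to u(z)$ whenever $\eps_j\to0$ and $z_j\to z\in\ol\Omega$, which implies uniform convergence on compact subsets of $\ol\Omega$. By Corollary \ref{equiv}, $u$ is a viscosity solution of \eqref{dir}. By Corollary \ref{equiv} and Lemma \ref{comp}, any two bounded viscosity solutions of \eqref{dir} coincide.
\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 5.1]{FNV}. There $U$ is a bounded $C^2$ domain, so it has exterior balls. The payoff $F$ is given on a collar
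$$\{z\notin\Omega:\ \operatorname{dist}(X,U)\le\eps_0,\ -\eps_0^2/2<t\le T\},$$
where it is bounded and satisfies
$$|F(z)-F(\hat z)|\le c\bigl(|X-\hat X|+|Y-\hat Y-(\hat t-t)\hat X|^{1/3}+|t-\hat t|^{1/2}\bigr).$$
As $\hat X$ is bounded on the collar, $F$ is uniformly continuous for the Euclidean metric. A bounded uniformly continuous function on any subset of $\R^n$ has a bounded uniformly continuous extension to $\R^n$ \cite{Mc}. For $\eps\le\eps_0$, a game started in $\ol U\times\R^m\times[0,T]$ ends in the collar, so its value does not depend on the extension.
\end{remark}

The same extension gives the following form of \cite[Corollary 5.1]{FNV}, without the H\"older condition imposed there.

\begin{corollary}
Let $p$, $T$ and $U$ be as in Theorem \ref{main}. For every bounded uniformly continuous $F:\Gamma_T\to\R$, problem \eqref{dir} has exactly one bounded viscosity solution.
\end{corollary}

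\section{Open problems}\label{sec6}

\noindent Problem 1: The argument above is qualitative. At what rate does $u_\eps$ converge to $u$ when $F$ is Lipschitz?

\medskip
\noindent Problem 2: In \cite[Section 6]{FNV} it is asked what happens when $Y$ is also confined to a bounded domain. Lemma \ref{mp} is local and applies there unchanged. Can it be extended to the part of the boundary on which no data are prescribed?

\end{document}
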